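\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ini}{\mathrm{in}}


\begin{document}
\title[Blow-up for the horizontally viscous primitive equations]{Finite time blow-up for the primitive equations with any isotropic horizontal viscosity other than the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional primitive equations are globally regular without vertical viscosity when the horizontal viscous term is $\Delta_Hv$, and the justification of the hydrostatic approximation in this regime depends on that fact. The general horizontally isotropic viscous term is $\Delta_Hv+(\kappa-1)\nabla_H(\nabla_H\cdot v)$, with $\kappa>0$. We prove that for every $\kappa\ne1$ there are smooth solutions, driven by an arbitrarily small force which is $C^\infty$ in space and time, whose velocity becomes unbounded in finite time. This covers the symmetric Newtonian stress, $\kappa=2$, and arbitrarily weak divergence damping. The same holds for the scaled Navier--Stokes equations without vertical viscosity, with an initial datum and a blow-up time independent of the aspect ratio. Consequently the hydrostatic approximation has no uniform $H^1$ bound on finite time intervals. For $1<\kappa<4$, any positive vertical viscosity restores the global $H^1$ bound for the primitive equations.
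\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
Large scale models of the ocean and the atmosphere replace the vertical momentum equation by the hydrostatic balance. To justify this for strong solutions on a given time interval, one needs the limiting system to remain regular on that interval. Li--Titi--Yuan \cite{LTY} gave such a justification, on every finite interval, when the vertical viscosity is too weak to survive in the limit. They relied on the theorem of Cao--Li--Titi \cite{CLT1,CLT2} that horizontal viscosity alone prevents singularities. In these works the viscous term is the horizontal Laplacian. We show here that this choice is essential: every other isotropic horizontal viscosity of second order allows blow-up under a smooth force, even if it is arbitrarily close to the Laplacian and dissipates more energy.

\subsection{Anisotropic Navier--Stokes equations in thin domains}
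Let $M=\RR^2/(L_1\mathbb Z\times L_2\mathbb Z)$ and $\Omega=M\times(-1,1)$, with coordinates $(x_H,z)$. Up to a positive factor, the dissipative elliptic operators on planar vector fields that are homogeneous of order two and commute with all isometries are
\[
\cL_\kappa v=\Delta_Hv+(\kappa-1)\nabla_H(\nabla_H\cdot v),\qquad\kappa>0 .
\]
The number $\kappa$ is the ratio of the viscosities acting on divergence and on vorticity:
\begin{equation}\label{coercive}
-\int_M\cL_\kappa v\cdot v=\int_M\big(\kappa|\nabla_H\cdot v|^2+|\nabla_H^\perp\cdot v|^2\big)\ge\min\{1,\kappa\}\int_M|\nabla_Hv|^2 .
\end{equation}
After a layer of aspect ratio $\varepsilon$ is stretched onto $\Omega$ as in \cite{LT,LTY}, the velocity $u=(v,w)$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tv+(u\cdot\nabla)v-\cL_\kappa v-\nu\partial_z^2v+\nabla_Hp=f,\\
&\varepsilon^2(\partial_tw+u\cdot\nabla w-\mu\Delta_Hw-\nu\partial_z^2w)+\partial_zp=\varepsilon^2g,\\
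&\nabla_H\cdot v+\partial_zw=0,\qquad(\partial_zv,w)|_{z=\pm1}=0 .
\end{aligned}\right.
\end{equation}
Here $\mu,\nu\ge0$ and $(f,g)$ is a body force. A physical vertical viscosity $\varepsilon^\alpha$ corresponds to $\nu=\varepsilon^{\alpha-2}$. The system in \cite{LTY} is the unforced one with $\kappa=\mu=1$ and $\alpha>2$.

Values $\kappa\ne1$ arise naturally. The symmetric horizontal stress $\nabla_Hv+(\nabla_Hv)^T$ gives $\kappa=2$. The general incompressible stress with a distinguished vertical direction, derived by Wajsowicz \cite{Waj} and Tice \cite{Tice}, has separate coefficients for horizontal shear, vertical shear and vertical stretching. It leads to $\kappa>1$ whenever the last of these is positive and of the order of the first, see \cite[(1.10)]{Tice}. The same term is added to atmospheric models under the name of divergence damping \cite{JW}.

\subsection{The small aspect ratio limit and the primitive equations}
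For $\varepsilon=0$, system \eqref{NS} becomes the primitive equations
\begin{equation}\label{PE}
\partial_tv+(u\cdot\nabla)v-\cL_\kappa v-\nu\partial_z^2v+\nabla_Hp=f,\qquad\partial_zp=0,\qquad\nabla\cdot u=0,
\end{equation}
with the same boundary conditions. The regime $\alpha=2$ gives $\nu>0$ in the limit, and $\alpha>2$ gives $\nu=0$.

Much is known for $\kappa=1$. When $\nu>0$, weak solutions were constructed by Lions--Temam--Wang \cite{LTW}, and global strong solutions by Cao--Titi \cite{CT}; see also \cite{Kob,KZ}. Non-uniqueness of weak solutions has recently been obtained by Liao--Tan \cite{LiaoTan}. When $\nu=0$, global well-posedness is due to Cao--Li--Titi \cite{CLT1,CLT2}. For fractional horizontal dissipation in two dimensions, see \cite{LinTan}. The limit $\varepsilon\to0$ was justified in \cite{AG,LT} for $\alpha=2$ and in \cite{LTY,Three} for $\alpha>2$. Without any viscosity, singularities do form \cite{CINT,Wong}. To our knowledge, the regularity problem for \eqref{PE} with $\kappa\ne1$ and $\nu=0$ has remained open.

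Blow-up under regular forces was developed for inviscid equations by C\'ordoba--Mart\'inez-Zoroa \cite{CMZ}; see also \cite{ABC}. For the isotropic Navier--Stokes equations it was obtained by OpenAI \cite{OAI}; see also Lei--Ren \cite{LR}. That singularity is a concentrating vortex held together by the pressure. The mechanism below is different, and for the primitive equations it involves no pressure.

\subsection{Main results}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

\begin{theorem}\label{thm1}
Let $\kappa>0$, $\kappa\ne1$, $\mu\ge0$ and $\nu=0$. Given $T,\eta>0$ and an integer $r_0\ge1$, there is $V_0\in C_c^\infty((-1,1);\RR^2)$ with the following property. For every $\varepsilon\in[0,1]$ there are a force $(f,g)\in C^\infty(\overline\Omega\times[0,\infty))$, with
\[
\|(f,g)\|_{C^{r_0}}\le\eta,\qquad(f,g)=0\quad\text{for }t\ge T,
\]
and a solution $(v,w,p)\in C^\infty(\overline\Omega\times[0,T))$ of \eqref{NS}, with $(v,w)|_{t=0}=(V_0(z),0)$, such that:

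(i) $\displaystyle\limsup_{t\to T}\|v(t)\|_\infty=\limsup_{t\to T}\|\partial_zv(t)\|_2=\infty$;

(ii) $\displaystyle\sup_{t<T}\|\nabla_H^jv(t)\|_q<\infty$ for all $j\ge0$ and $1\le q<\infty$;

(iii) the solution and the force vanish for $|z|\ge\frac34$, and $p\equiv0$ if $\varepsilon=0$.
\end{theorem}

Smooth solutions are unique (see Section 6), so these data admit no smooth solution on $[0,T]$. The next theorem gives the consequence for the hydrostatic approximation. For $\kappa=1$ and no force, \cite[Theorem 1.2]{LTY} bounds $v_\varepsilon$ in $L^\infty(0,T;H^1)$ as $\varepsilon\to0$, for every $T$.

\begin{theorem}\label{thm2}
Let $\kappa\ne1$, $\mu>0$ and $\alpha>2$. Let $V_0$, $f$ and $v$ be given by Theorem \ref{thm1} for $\varepsilon=0$. Let $(v_\varepsilon,w_\varepsilon)$ be any Leray--Hopf solution of \eqref{NS} with $\nu=\varepsilon^{\alpha-2}$, force $(f,0)$ and datum $(V_0,0)$. Then, as $\varepsilon\to0$, one has $v_\varepsilon\to v$ in $L^\infty(0,T';L^2)$ for every $T'<T$, and
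\[
\|v_\varepsilon\|_{L^\infty(\Omega\times(0,T))}\to\infty,\qquad\|\partial_zv_\varepsilon\|_{L^\infty(0,T;L^2)}\to\infty .
\]
\end{theorem}

The last result is a direct adaptation of \cite{CT}. Together with Theorem \ref{thm1}, it shows that for $1<\kappa<4$ blow-up in $H^1$ is possible for \eqref{PE} exactly when $\nu=0$.

\begin{theorem}\label{thm3}
Let $1\le\kappa<4$, $\nu>0$ and $f\in C^\infty(\overline\Omega\times[0,T])$. Every smooth solution of \eqref{PE} on $[0,T)$ is bounded in $H^1(\Omega)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} is false for $\kappa=1$: if $p\equiv0$, the maximum principle gives $\|v(t)\|_\infty\le\|V_0\|_\infty+\int_0^t\|f\|_\infty$. By (iii), the theorem also holds with no-slip or periodic conditions in $z$, and, after reflection and rescaling in $z$, in the symmetry class of \cite{LTY}. The datum is a large steady shear flow. The force is used in an essential way, and we make no claim about the unforced equations.
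\end{remark}

We describe the idea of the proof. Every shear flow $(V(z),0)$ is steady when $\nu=0$. Suppose that $V$ varies by $U$ across a layer of thickness $h$. A vertical displacement of size $h$ has an effect of order one on this layer, and it can be produced by a force of size $hU^C$ acting far away. If $h$ is smaller than every power of $1/U$, we therefore have a strong control at a negligible cost. We use it to lift and lower thin vertical stripes, so that the horizontal viscosity exchanges momentum between different heights. Since $\kappa\ne1$, the two components of $V$ are exchanged at different rates. This has two consequences. First, compositions of exchanges have arbitrarily large norm on $L^\infty$. Second, one component can be modulated horizontally while the other stays uniform; the shear winds up the modulation, and a second exchange turns it into a much thinner layer. Alternating the two effects sends $U\to\infty$ in finite time, while $h\to0$ much faster.

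Several ingredients are borrowed. Building a singularity in infinitely many stages, with the errors placed in the force, follows \cite{CMZ}. The failure of the maximum principle for the Lam\'e operator is classical \cite{KM}. The thinning step is modeled on the plasma echo \cite{GOM}. The use of a nonlinear phase in Lemma \ref{amp} is in the spirit of the Beurling--Helson theorem \cite{BH}. Formula \eqref{explicit} is a viscous version of the solution of the linearized inviscid Prandtl equation in \cite{HH}.

Section 2 contains three preliminary lemmas. In Section 3 we study two explicit operations on shear flows, and in Section 4 we realize them by approximate solutions. Theorem \ref{thm1} is proved in Section 5, and the other two theorems in Section 6.

\section{Preliminaries}
In Sections 2--5, $\kappa\ne1$ and $\mu$ are fixed, and $\nu=0$. We denote by $G_t$ the kernel of $e^{t\partial_x^2}$ on $\RR$, by $\langle\cdot\rangle$ the mean of a periodic function of one variable, and by
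\[
\Delta_sF(z)=F(z+s)-2F(z)+F(z-s)
\]
the vertical second difference. A \emph{stripe pattern} is a set $E=(0,mP)+P\mathbb Z$, with $P>0$ and $0<m<1$. For $d>0$ put
\[
b_d(E)=\langle1_{E^c}\,(G_d*1_E)\rangle=\langle1_E\,(G_d*1_{E^c})\rangle .
\]

\begin{lemma}\label{stripes}
There are stripe patterns $E_{+1},E_{-1}$ and numbers $b,\bar b\in(0,\frac14)$ and $\beta$, with $0<|\beta|<\frac18$ and $\bar b+\beta\ne b$, such that
\[
b_\kappa(E_{\pm1})=b,\qquad b_1(E_{\pm1})=\bar b\pm\beta\in(0,\tfrac14).
\]
\end{lemma}

\begin{proof}
By the Parseval identity,
\[
b_d(E)=\sum_{l\ne0}\frac{\sin^2(\pi lm)}{\pi^2l^2}\Big(1-e^{-d(2\pi l/P)^2}\Big).
\]
This is positive, strictly increasing in $d$, and less than $m(1-m)$. It tends to $m(1-m)$ as $P\to0$, uniformly in $m$. Take any $E_{+1}$ and put $b=b_\kappa(E_{+1})$, so that $b\ne b_1(E_{+1})$. For small $P$, the intermediate value theorem gives $m\in(0,\frac12)$ with $b_\kappa(E)=b$. For this $m$ we have $b_1(E)\to b$ as $P\to0$. So $b_1(E)\ne b_1(E_{+1})$ for small $P$, and we take $E_{-1}=E$.
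\end{proof}

A \emph{mask} is a periodic step function $X$ with values $\pm1$ and mean zero. Its autocorrelation is $\cA_X(\xi)=\langle X(\cdot)X(\cdot-\xi)\rangle$.

\begin{lemma}\label{masks}
(i) Given rationally independent $\xi_1,\dots,\xi_m\in\RR$ and signs $\epsilon_1,\dots,\epsilon_m$, there is a mask with $\epsilon_j\cA_X(\xi_j)>\frac12$ for all $j$.

(ii) Given $0<\sigma<L$, there is a mask with $\cA_X(\xi)=(1-|\xi|/\sigma)_+$ for $|\xi|\le L$, and $|\cA_X'|\le2/\sigma$ a.e.\ on $\RR$.
\end{lemma}

\begin{proof}
(i) For $X(y)=\operatorname{sgn}\cos(ay)$, $\cA_X(\xi)$ is a fixed continuous $2\pi$-periodic function of $a\xi$, equal to $1$ at $0$ and to $-1$ at $\pi$. Choose $a$ by Kronecker's theorem.

(ii) Take a de Bruijn sequence \cite{dB}, that is, a cyclic sequence of $2^m$ signs in which each block of length $m$ occurs once. Its mean and its correlations at lags $1,\dots,m-1$ vanish. Let $X$ take these values on consecutive intervals of length $\sigma$, where $(m-1)\sigma\ge L$. Then $\cA_X$ is the piecewise linear interpolant of the correlations.
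\end{proof}

Fix $\varphi_*\in C^\infty(\RR)$, positive on $(0,1)$ and zero elsewhere, with $\int\varphi_*=s_*:=\beta^2/100$. Let $\mathbb T=\RR/2\pi\mathbb Z$.

\begin{lemma}\label{hypo}
Let $d>0$ and $\mathcal P=\partial_\tau+\varphi_*(\tau)\sin y\,\partial_z-d\partial_y^2$. Let $I\Subset I'\Subset(0,1)$ be open intervals and $j\ge0$. There are $m$ and $C$ such that, for all smooth $F$ and all $z_0\in\RR$,
\[
\|F\|_{C^j(I\times\mathbb T\times[z_0-1,z_0+1])}\le C\big(\|F\|_{L^1(O)}+\|\mathcal PF\|_{W^{m,1}(O)}\big),
\]
where $O=I'\times\mathbb T\times(z_0-2,z_0+2)$.
\end{lemma}

\begin{proof}
By translation we take $z_0=0$. The first two brackets of $\partial_y$ with $\partial_\tau+\varphi_*\sin y\,\partial_z$ are $\varphi_*\cos y\,\partial_z$ and $-\varphi_*\sin y\,\partial_z$. These four fields span the tangent space at every point of $O$, so $\mathcal P$ is hypoelliptic by H\"ormander's theorem \cite{Hor}. Thus the Fr\'echet space $\{F\in L^1_{\rm loc}(O):\mathcal PF\in C^\infty(O)\}$ equals $C^\infty(O)$ as a set. The two topologies agree by the open mapping theorem, and the Sobolev inequality gives the stated form.
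\end{proof}

\section{Amplification and thinning of shear flows}
A \emph{direction} is a unit vector $n$ parallel to a nonzero element of the dual lattice $\frac{2\pi}{L_1}\mathbb Z\times\frac{2\pi}{L_2}\mathbb Z$. Directions are dense in the circle. We write $V=V^nn+V^\perp n^\perp$. Let $C_b^\infty$ be the space of smooth $V:\RR\to\RR^2$ that are bounded together with all their derivatives. We define two operations on it.

The \emph{exchange} with direction $n$ and step $s>0$ is
\[
\mathcal X_{n,s}V=V+B_n\Delta_sV,\qquad B_n=b\,n\otimes n+(\bar b+\beta)\,n^\perp\otimes n^\perp .
\]
An \emph{echo} $\mathcal E$ is given by a direction $n$, steps $s_1,s_2>0$, a mask $X$, a level $\xi_0\in\RR$ and a delay $t_e>0$. With
\begin{equation}\label{PTP}
\Phi=(1+b\Delta_{s_1})V^n,\qquad\Theta=\Delta_{s_1}V^\perp,\qquad\Psi(\xi)=(G_{1/t_e}*\cA_X)(\xi-\xi_0),
\end{equation}
it is defined by
\begin{equation}\label{echo}
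\begin{aligned}
(\mathcal EV)^n&=(1+b\Delta_{s_2})\Phi,\\
(\mathcal EV)^\perp&=(1+\bar b\Delta_{s_2})(1+\bar b\Delta_{s_1})V^\perp+\beta^2\Delta_{s_2}\big(\Psi(\Phi)\Theta\big).
\end{aligned}
\end{equation}
A \emph{word} $\cM$ is a finite composition of exchanges and echoes. Then $\cM V$ is a fixed smooth function of finitely many translates of $V$. Also, $\cM V-V$ is a finite sum of second differences of bounded functions, so
\begin{equation}\label{average}
\lim_{L\to\infty}\frac1{2L}\int_{-L}^L(\cM V-V)\,dz=0 .
\end{equation}
For $0<a<\frac14$, the operator $1+a\Delta_s$ is convolution with a probability measure, and it is invertible on $L^\infty$. In particular it maps bounded non-constant functions to non-constant ones. By the central limit theorem, for $t_0>0$,
\begin{equation}\label{heat}
\big(\mathcal X_{n,\sqrt{t_0/m}}\big)^mV\to e^{t_0B_n\partial_z^2}V\quad\text{in }C_b^\infty\quad\text{as }m\to\infty .
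\end{equation}
The limit is real analytic, and it tends uniformly to $V$ as $t_0\to0$.

\begin{lemma}[Amplification]\label{amp}
If $V\in C_b^\infty$ is not constant, then $\sup_\cM\|\cM V\|_{L^\infty}=\infty$, the supremum being over all words.
\end{lemma}

\begin{proof}
By \eqref{heat} and the continuity of words, we may assume that $V$ is analytic.

\emph{Step 1.} Write $\mathcal X_{n,s}V=\sum_{j=-1}^1C^n_jV(\cdot+js)$, where $C^n_{\pm1}=B_n$ and $C_0^n=\mathrm{Id}-2B_n$. For $a\ne0$ we have $\sum_j|C_j^na|\ge|a|$, with equality only if $a$ is an eigenvector of $B_n$. Fix directions $n_1,n_2$ that are neither parallel nor orthogonal. Since $b\ne\bar b+\beta$, the matrices $B_{n_1}$ and $B_{n_2}$ have no common eigenvector. By compactness of the circle, there is $q>1$ with
\begin{equation}\label{gain}
\sum_{j,j'}|C^{n_2}_{j'}C^{n_1}_ja|\ge q|a|\qquad\text{for all }a\in\RR^2 .
\end{equation}

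\emph{Step 2.} Choose a direction $n$ such that $V^n$ and $V^\perp$ are both non-constant. As $V^\perp$ is bounded, it is not affine, so we can choose $s_1$ with $\Theta\not\equiv0$ in \eqref{PTP}. Let $|\Theta|\ge\theta_0>0$ on an open interval $I$. The function $\Phi$ is bounded, analytic and non-constant.

Fix $m$. For $\mathbf s\in\RR^{2m+1}$ and $\mathbf j\in\{-1,0,1\}^{2m+1}$, put $z_{\mathbf j}=z_0+\mathbf j\cdot\mathbf s$. We claim that the numbers $\Phi(z_{\mathbf j})$ are rationally independent for almost every $(z_0,\mathbf s)$. Otherwise one nontrivial integer relation $\sum k_{\mathbf j}\Phi(z_{\mathbf j})=0$ holds on a set of positive measure, and hence identically. The support of $\widehat\Phi$ contains some $\xi\ne0$. Taking the Fourier transform in $z_0$ gives $\sum k_{\mathbf j}e^{i\xi\,\mathbf j\cdot\mathbf s}=0$ for all $\mathbf s$, so all $k_{\mathbf j}$ vanish, a contradiction. We fix such a pair $(z_0,\mathbf s)$, with the entries of $\mathbf s$ positive and all $z_{\mathbf j}\in I$.

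\emph{Step 3.} Let $\cM$ be an echo with direction $n$, first step $s_1$ and level $0$, followed by $2m$ exchanges with directions $n_1,n_2,n_1,\dots,n_2$. As the second step of the echo and the steps of the exchanges, take the entries of $\mathbf s$. Then
\[
\cM V(z_0)=a_*+\beta^2\sum_{\mathbf j}\Psi(\Phi(z_{\mathbf j}))\,\Theta(z_{\mathbf j})\,a_{\mathbf j},
\]
where the vectors $a_*$ and $a_{\mathbf j}$ do not depend on $\Psi$. By \eqref{gain}, $\sum|a_{\mathbf j}|\ge4q^m$, so $\sum|a_{\mathbf j}\cdot e|\ge2q^m$ for a coordinate vector $e$. By Lemma \ref{masks}(i), with $t_e$ large, the numbers $\Psi(\Phi(z_{\mathbf j}))$ can be given arbitrary signs and modulus at least $\frac12$. Choose the signs so that all terms of $e\cdot\cM V(z_0)$ have the same sign. Then $|\cM V(z_0)|\ge\beta^2\theta_0q^m$, and $m$ is arbitrary.
\end{proof}

From now on we work with sequences, and usually omit their index $i$. The symbols $\lesssim$ and $O(\cdot)$ refer to constants independent of $i$. Given a sequence $\Lambda\ge1$, we call a sequence $V\in C_c^\infty(\RR;\RR^2)$ \emph{tame} if
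\[
\|V\|_{W^{j,\infty}}\lesssim1,\qquad\|V'\|_{W^{j,1}}\lesssim\Lambda\qquad\text{for every }j .
\]
We write $V\simeq\widetilde V$ if $\|V-\widetilde V\|_{W^{j,\infty}}+\Lambda^{-1}\|V-\widetilde V\|_{W^{j,1}}\to0$ for every $j$. By the chain rule, a fixed word preserves tameness, and it preserves $\simeq$ among tame sequences.

The next lemma creates an arbitrarily thin layer. What matters is that the loss of amplitude is universal, and that the total variation does not depend on the thickness.

\begin{lemma}[Thinning]\label{thin}
Let $V$ be tame, with $\|V\|_{L^\infty}\to A\ge1$. Suppose that $V$ converges locally uniformly to a function $V_\infty$ whose range has diameter at least $A/2$. Then there is $C_1$ with the following property. For every sufficiently small $s>0$ there are a word $\cM$ and points $z_i$ such that, along a subsequence, $W(z)=A^{-1}(\cM V)(z_i+sz)$ satisfies
\[
\|W\|_{L^\infty}\le\tfrac52,\quad\sup_{[-1,2]}|W'|\le\tfrac72,\quad|W(1)-W(0)|\ge\tfrac23\beta^2,\quad\|W'\|_{L^1}\le C_1\Lambda .
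\]
\end{lemma}

\begin{proof}
Let $F$ be the limit in \eqref{heat} for $V_\infty$, with $t_0$ so small that the range of $F$ has diameter greater than $A/3$. The identity
\[
2\big(F(z+s)-F(z)\big)=F(z+2s)-F(z)-\Delta_sF(z+s)
\]
shows that $\sup_{z,s}|\Delta_sF(z)|$ is at least this diameter. So $|\Delta_{s_1}F(z_*)|>A/3$ for some $s_1>0$ and $z_*$. Since $(1+b\Delta_{s_1})F$ is analytic and non-constant, we may move $z_*$ slightly so that $(1+b\Delta_{s_1})F'(z_*)\ne0$. Choose a direction $n$ which is not orthogonal to this vector and satisfies $|n^\perp\cdot\Delta_{s_1}F(z_*)|>A/3$.

Let $\mathcal H$ be the word on the left of \eqref{heat}, with $m$ large and fixed. Define $\Phi$ and $\Theta$ by \eqref{PTP}, with $\mathcal HV$ in place of $V$. They converge locally with all derivatives. Hence there are a compact interval $I$ and $m_0>0$ such that, for large $i$,
\[
|\Theta|\ge A/4,\qquad m_0\le|\Phi'|\le2m_0\qquad\text{on }I .
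\]
Moreover, the image under $\Phi$ of the middle third of $I$ contains a fixed interval $J$. The word $\mathcal H$ averages each of two orthogonal components. So, for large $i$, we have $|\mathcal HV|\le\frac32A$, $|\Phi|\le\frac32A$ and $|\Theta|\le6A$ on $\RR$.

Given a small $s$, take the mask of Lemma \ref{masks}(ii) with $\sigma=m_0s/2$ and $L=4A$. Choose $t_e$ so large that $\psi=G_{1/t_e}*\cA_X$ satisfies $|\psi-\cA_X|\le s$ and $\int_{-3A}^{3A}|\psi'|\le3$. Then
\[
\int_J\|\partial_z\psi(\Phi-\xi_0)\|_{L^1}\,d\xi_0\le3\|\Phi'\|_{L^1}\lesssim\Lambda .
\]
By Fatou's lemma there is $\xi_0\in J$ such that $\|\partial_z\psi(\Phi-\xi_0)\|_{L^1}\le C\Lambda$ along a subsequence, with $C$ independent of $s$. Let $\mathcal E$ be the echo with these parameters and $s_2=s$. Let $\cM=\mathcal E\mathcal H$, and let $z_i$ be the point of $I$ where $\Phi=\xi_0$.

The bound on $\|W'\|_{L^1}$ follows from \eqref{echo}. So do $|W^n|\le\frac32$ and $|W^\perp|\le\frac32+24\beta^2\le\frac{15}8$, which give $|W|\le\frac52$. On $I$ we have $s|\partial_z\Psi(\Phi)|\le8$, and therefore $|W'|\le4\cdot8\cdot6\beta^2+O(s)\le\frac72$ on $[-1,2]$. Finally, $\Psi(\Phi(z_i+js))$ equals $1+O(s)$ for $j=0$, and $O(s)$ for $j=-1,1,2$. Hence
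\[
W^\perp(1)-W^\perp(0)=3\beta^2A^{-1}\Theta(z_i)+O(s),
\]
which has modulus at least $\frac23\beta^2$ for small $s$.
\end{proof}

\section{Approximate solutions connecting shear flows}
In this section $N\ge140$ is fixed, and $(\varepsilon,U,h,\Lambda)$ runs through a sequence with
\begin{equation}\label{seq}
\varepsilon\in[0,1],\qquad\Lambda\ge1,\qquad U\to\infty,\qquad R:=h^{-1/N}\ge U\Lambda .
\end{equation}
All assertions concern sufficiently large indices. We use the scales
\[
\delta=R^{-10},\qquad k\in[R^{50},2R^{50}],\qquad\rho=R^{70},\qquad T_0=R^{-80},\qquad\ell=h^{-1}\rho^{-2}\ge1 .
\]

\subsection{The rescaled system}
Fix a direction $n$. We consider flows that depend on $x_H$ only through $x=Un\cdot x_H$. We measure time in units of $U^{-2}$, height in units of $h$, and $v,w,p$ in units of $U$, $hU^2$, $U^2$. All functions are smooth and $P$-periodic in $x$, with $P\lesssim1$. We call $P$ \emph{allowed} if $2\pi Un/P$ belongs to the dual lattice, so that such functions are defined on $M$. Since $U\to\infty$, every positive number is the limit of a sequence of allowed periods.

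Let $v(t,x,z)$ have compact support in $z$, and let $c(t,x)$ be given. Put $\cI F=\int_{-\infty}^zF\,dz'$ and
\[
w=c-\cI v^n_x,\qquad\cD w=w_t+v^nw_x+ww_z-\mu w_{xx}.
\]
Let $\varrho(z)$ be a fixed nonnegative even mollifier, rescaled to have support in $[-\ell,\ell]$. Put $\Gamma=\frac12(|z|-\varrho*|z|)$. Then $\Gamma$ is supported in $[-\ell,\ell]$, $\|\Gamma\|_{L^1}\le\ell^2$, and $\Gamma''*F=F-\varrho*F$. Define
\begin{equation}\label{residual}
\begin{gathered}
p=-\varepsilon^2h^2U^2\,\Gamma*\partial_z\cD w,\qquad\cN(v)=v^nv_x-(\cI v_x^n)v_z+p_xn,\\
\cR(v,c)=v_t+cv_z-Dv_{xx}+\cN(v),\qquad D=\kappa\,n\otimes n+n^\perp\otimes n^\perp .
\end{gathered}
\end{equation}
By substitution, the corresponding flow in the original variables solves the differential equations in \eqref{NS} exactly, with
\begin{equation}\label{forces}
f=U^3\cR(v,c),\qquad g=hU^4\,\varrho*\cD w .
\end{equation}
Our task is to make $\cR$ smaller than any prescribed power of $1/R$.

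We use the norm
\[
\|F\|=\int_\RR\ \sup_{x\in\RR,\ |z'-z|\le1}|F(x,z')|\,dz .
\]
It dominates $\|F\|_{L^\infty}$ and $\|\cI F\|_{L^\infty}$, and $\|F_1F_2\|\le\|F_1\|_{L^\infty}\|F_2\|$. Replacing $1$ by another constant gives an equivalent norm. For $F=F(z)$ one has $\|F\|\le C\|F\|_{W^{1,1}}$. Put $\partial=(\rho^{-2}\partial_t,\rho^{-1}\partial_x,\partial_z)$, and write
\[
F\in S^a\quad\text{if}\quad\sup_t\|\partial^\gamma F(t)\|\lesssim R^a\ \text{ for every multi-index }\gamma .
\]
For functions given at one time, only spatial derivatives are meant. If $V$ is tame, then $V'\in S^1$. A \emph{control} is a function $c(t,x)$, of mean zero in $x$, such that for all $\gamma$ and $j$
\[
\|\partial^\gamma c\|_{L^\infty}\lesssim\rho^2,\qquad\int\|(\rho^{-1}\partial_x)^jc(t)\|_{L^\infty}\,dt\lesssim1 .
\]

Suppose that $V=V(z)$ satisfies $\|V\|_{L^\infty}\lesssim1$ and $V'\in S^1$, that $c$ is a control, and that $v,\tilde v\in V+S^1$. We claim that
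\begin{equation}\label{Nest}
\cN(v)\in\rho S^2=S^{72},\qquad\cN(v)-\cN(\tilde v)\in\rho S^{a+1}=S^{a+71}\quad\text{if }v-\tilde v\in S^a .
\end{equation}
For the two transport terms this is the Leibniz rule. For the pressure we use
\begin{equation}\label{Dw}
\partial_z\cD w=-v^n_{xt}+\mu v^n_{xxx}-v^nv^n_{xx}+(v_x^n)^2+v_z^nw_x-wv^n_{xz}.
\end{equation}
Since $\|\partial^\gamma w\|_{L^\infty}\lesssim\rho^2$, this expression belongs to $\rho^3S^1$, and its difference for $v$ and $\tilde v$ belongs to $\rho^3S^a$. Moreover,
\begin{equation}\label{Gamma}
\varepsilon^2h^2U^2\|\Gamma\|_{L^1}\le R^2\rho^{-4}.
\end{equation}
So $p_x\in S^3$ and $p_x-\tilde p_x\in S^{a+2}$, which proves \eqref{Nest}.

\subsection{Short pulses}

\begin{lemma}\label{short}
Let $V$ and $c$ be as above, and let $v_\ini\in V+S^1$. On $[0,3T_0]$ define $v_0,v_1,\dots$ by $v_l(0)=v_\ini$ and
\[
(\partial_t+c\partial_z-D\partial_x^2)v_0=0,\qquad(\partial_t+c\partial_z-D\partial_x^2)v_{l+1}=-\cN(v_l).
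\]
Then $v_0\in V+S^1$ and $v_{l+1}-v_l\in S^{-8-9l}$. In particular, for each $K$ there is $l$ such that $v=v_l$ satisfies $\cR(v,c)\in S^{-K}$ and $v-v_0\in S^{-8}$.
\end{lemma}

\begin{proof}
Each component solves an equation $\phi_t+c\phi_z-d\phi_{xx}=F$, with $d\in\{\kappa,1\}$. If $F=0$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
\phi(t,x,z)=\mathbb E\,\phi(0,\mathsf x_0,z-\zeta),\qquad\zeta=\int_0^tc(t',\mathsf x_{t'})\,dt',
\end{equation}
where $\mathsf x_{t'}=x+\sqrt{2d}\,\mathsf B_{t-t'}$ and $\mathsf B$ is a Brownian motion. As $|\zeta|\lesssim1$, Duhamel's formula yields $\|\phi(t)\|\lesssim\|\phi(0)\|+\int_0^t\|F\|$ in general.

The derivative $\partial_z$ commutes with the equation. Powers of $\rho^{-1}\partial_x$ are estimated inductively, using the integral bound on $c$ for the commutators. Time derivatives are then read from the equation. We obtain
\begin{equation}\label{linear}
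\phi(0)\in S^a,\quad F\in S^{a+80}\quad\Longrightarrow\quad\phi\in S^a .
\end{equation}
The same argument with the source $-cV'$ gives $v_0-V\in S^1$. The differences are estimated by induction, using \eqref{Nest} and \eqref{linear}. Finally, $\cR(v_{l+1},c)=\cN(v_{l+1})-\cN(v_l)\in S^{63-9l}$.
\end{proof}

This iteration loses derivatives, which does no harm because only finitely many steps are taken. The same estimates allow us to join approximate solutions smoothly in time.

\begin{lemma}\label{glue}
Let $c=0$. Let $v,\tilde v\in V+S^1$ on $[0,T_0]$ have the same initial value and residuals in $S^{-K}$. Then, for any fixed smooth $\vartheta$, the residual of $v+\vartheta(t/T_0)(\tilde v-v)$ belongs to $S^{-K}$.
\end{lemma}

\begin{proof}
If $\tilde v-v\in S^a$, then \eqref{Nest} and \eqref{linear} give $\tilde v-v\in S^{\max\{a-9,-K-80\}}$. Repeating this gives $\tilde v-v\in S^{-K-80}$. Hence $T_0^{-1}(\tilde v-v)$ and $(\partial_t-D\partial_x^2)(\tilde v-v)$ belong to $S^{-K}$, and \eqref{Nest} completes the proof.
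\end{proof}

We now define the main control. Let $1\lesssim P\lesssim1$. Let $\chi(x)$ be a $P$-periodic step function with values $\pm1$ and $O(1)$ jumps per period, and set
\[
E=\{x\in[0,P):kx\in E_{\chi(x)}\}+P\mathbb Z .
\]
Let $e(x)$ be the mollification of $1_E$ at scale $\delta/k$. Let $\varphi$ be a mollification of $1_{[1,2]}$ at scale $\delta^2$, with $\varphi'$ supported in $[1-\delta^2,1]\cup[2-\delta^2,2]$. For fixed $s>0$, the \emph{pulse} with data $(s,\chi)$ is
\[
c(t,x)=s\,\frac d{dt}\Big[\varphi\big(k^2(t-T_0)\big)\Big]\big(e(x)-\langle e\rangle\big).
\]
It lifts the stripes $E$ by $s$ relative to their complement, waits for a time $k^{-2}$, and lowers them again. It is a control, since $k/\delta\lesssim\delta\rho$.

\begin{lemma}\label{pulse}
In Lemma \ref{short}, let $c$ be this pulse, and assume also that $\partial_xv_\ini\in S^1$. Put $T_1=T_0-2k^{-2}$ and $\tilde\chi=G_{T_1}*\chi$. Then, modulo $S^{-8}$,
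\[
v^n(2T_0)=(1+b\Delta_s)v_\ini^n,\qquad v^\perp(2T_0)=\big(1+(\bar b+\beta\tilde\chi(x))\Delta_s\big)v_\ini^\perp .
\]
\end{lemma}

\begin{proof}
It suffices to treat $v_0$. We use \eqref{FK} with $t=2T_0$, and put $t_j=T_0+jk^{-2}$ for $j=1,2$.

The set $\partial E$ has $O(1)$ points in each interval of length $1/k$, and $\mathsf x_{t_j}$ is Gaussian with variance at least $k^{-2}$. Hence $\mathbb P(\operatorname{dist}(\mathsf x_{t_j},\partial E)\le l)\lesssim kl$ for all $l>0$. The oscillation of $\mathsf x$ on $[t_j-\delta^2k^{-2},t_j]$ is independent of $\mathsf x_{t_j}$ and has expectation $O(\delta/k)$. So, outside an event of probability $O(\delta)$, the function $e(\mathsf x)$ equals $1_E(\mathsf x_{t_j})$ on this interval for $j=1,2$. In that case
\[
\zeta=s\big(1_E(\mathsf x_{t_1})-1_E(\mathsf x_{t_2})\big).
\]
The right side equals $\pm s$ with probability $(G_{dT_1}*q_\pm)(x)$, where
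\[
q_+=1_{E^c}\,(G_{d/k^2}*1_E),\qquad q_-=1_E\,(G_{d/k^2}*1_{E^c}).
\]
Between two jumps of $\chi$, the function $q_\pm$ differs by $O(1/k)$ in $L^1$ from a function of period $O(1/k)$ and mean $b_d(E_\chi)$. Thus the integral of $q_\pm-b_d(E_{\chi(\cdot)})$ over any interval of length at most one is $O(1/k)$. Integration by parts gives
\[
\big|G_{dT_1}*\big(q_\pm-b_d(E_{\chi(\cdot)})\big)\big|\lesssim k^{-1}T_1^{-1/2}\lesssim\delta .
\]
By Lemma \ref{stripes}, $b_\kappa(E_\chi)=b$ and $b_1(E_\chi)=\bar b+\beta\chi$. Also $\mathbb E|\mathsf x_0-x|\lesssim\delta$. Therefore the asserted formulas hold for $v_0$ with an error of norm
\[
O\big(\delta\|\partial_zv_\ini\|+\delta\|\partial_xv_\ini\|\big)=O(R^{-9}).
\]
The same applies to all $z$-derivatives.

It remains to consider $x$-derivatives. The function $\partial_xv_0$ solves the same equation with the source $-c_x\partial_zv_0$, and $c_x/(\delta\rho)$ is a control. The proof of Lemma \ref{short} gives $\rho^{-1}\partial_xv_0\in\delta S^1=S^{-9}$. The image under $\rho^{-1}\partial_x$ of each right side in the statement is also in $S^{-9}$, because $\rho^{-1}T_1^{-1/2}\lesssim\delta$.
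\end{proof}

\subsection{Free evolution}
Let $V$ be tame and $c=0$. The solution operator of $\partial_t+V^n\partial_x-d\partial_x^2$ is
\[
\mathcal T_d(t)F(x,z)=(G_{dt}*_xF)(x-tV^n(z),z).
\]
Since $P\lesssim1$, there is a fixed $\lambda>0$ such that, on $P$-periodic functions,
\begin{equation}\label{gap}
\|\partial_x^jG_{dt}*F\|_{L^\infty}\lesssim t^{-j/2}e^{-3\lambda t}\|F\|_{L^\infty},\qquad j\ge1,\quad d\in\{\kappa,1\}.
\end{equation}
Put $\omega(t)=(t+\rho^{-2})^{-1/2}e^{-\lambda t}$. For functions on $[0,\infty)$, write $F\in Z^a$ if $\|\partial^\gamma F(t)\|\lesssim R^a\omega(t)$ for all $\gamma$. Write $F\in Y^a$ if $F\in S^a$ and $F_x\in Z^a$. Note that $Z^a\subset S^{a+70}$.

\begin{lemma}\label{free}
Let $a\le-7$, $\phi_\ini\in S^a$ and $\theta_\ini\in S^1$. For each $K$ there is $v=V+\phi\,n+\theta\,n^\perp$ on $[0,\infty)$, with $(\phi,\theta)(0)=(\phi_\ini,\theta_\ini)$, such that
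\[
\cR(v,0)\in Z^{-K-70},\qquad\phi\in Y^{a+1},\qquad\theta\in Y^1,\qquad\theta-\mathcal T_1(t)\theta_\ini\in Y^{a+2}.
\]
\end{lemma}

\begin{proof}
The equation $\cR=0$ reads
\begin{align}
\phi_t+V^n\phi_x-(V^n)'\cI\phi_x-\kappa\phi_{xx}&=-\phi\phi_x+(\cI\phi_x)\phi_z-p_x=:\mathcal Q(\phi),\label{phi}\\
\theta_t+V^n\theta_x-\theta_{xx}&=-\phi\theta_x+(\cI\phi_x)(V^\perp+\theta)_z .\label{theta}
\end{align}
The first equation does not involve $\theta$. Its linear part has the solution operator
\begin{equation}\label{explicit}
\mathcal S(t)F=q+t(V^n)'\cI q_x,\qquad q=\mathcal T_\kappa(t)F .
\end{equation}
To check this, let $\mathsf L=\partial_t+V^n\partial_x-\kappa\partial_x^2$ and $Q=\cI q$. Then $\partial_z\mathsf LQ=(V^n)'Q_x$. So $\phi=q+t(V^n)'Q_x$ satisfies $\cI\phi=Q+t\mathsf LQ$, and $\mathsf L\phi=(V^n)'(Q+t\mathsf LQ)_x=(V^n)'\cI\phi_x$.

A $z$-derivative of $\mathcal T_d(t)F$ either falls on $F$ or produces a factor $t\partial_x$, with a coefficient bounded in $C_b^\infty$. By \eqref{gap}, for $F\in S^{a'}$ and spatial multi-indices $\gamma$,
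\[
\|\partial^\gamma\mathcal T_d(t)F\|\lesssim R^{a'},\qquad\|\partial^\gamma\partial_x\mathcal T_d(t)F\|\lesssim R^{a'}(t+\rho^{-2})^{-1/2}e^{-2\lambda t}.
\]
For $t\le\rho^{-2}$ we put the extra derivative on $F$. The same bounds hold for $t\partial_x\mathcal T_d(t)$. As $V'\in S^1$, they hold for $\mathcal S(t)$ with $a'+1$ on the right. Moreover,
\[
\int_0^\infty\omega\lesssim1,\qquad\int_0^t(t-t')^{-1/2}e^{-2\lambda(t-t')}\omega(t')\,dt'\lesssim\omega(t).
\]
Consequently, data in $S^{a'}$ and a source in $Z^{a'}$ give a solution in $Y^{a'+1}$ for the left side of \eqref{phi}, and in $Y^{a'}$ for that of \eqref{theta}. Time derivatives are again read from the equations, using $\omega\le\rho$.

Let $\phi,\tilde\phi\in Y^{-6}$, with $\phi-\tilde\phi\in Y^{a'}$. Since $c=0$, each term of \eqref{Dw} contains a factor formed from $\phi_x$. So the difference of these terms is in $\rho^2Z^{a'}$, and $p_x-\tilde p_x\in Z^{a'-68}$ by \eqref{Gamma}. Therefore $\mathcal Q(\phi)-\mathcal Q(\tilde\phi)\in Z^{a'-6}$, and $\mathcal Q(0)=0$. The Picard iteration for \eqref{phi}, started from $\mathcal S(t)\phi_\ini\in Y^{a+1}$, thus gains $R^{-5}$ at each step. We stop when the residual is in $Z^{-K-70}$.

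With this $\phi$ fixed, we iterate \eqref{theta}, starting from $\mathcal T_1(t)\theta_\ini\in Y^1$. The first correction is in $Y^{a+2}$, and each further step gains $R^{-6}$. Again finitely many steps suffice.
\end{proof}

\subsection{Realization of words}

\begin{definition}\label{path}
A path of accuracy $K$ from a sequence $V\in C_c^\infty$ to a sequence $V^+\in C_c^\infty$ consists of a direction, an allowed period $P\lesssim1$, and a pair $(v,c)$ on a time interval of length $O((\log R)^2)$, such that:

(i) $(v,c)=(V,0)$ near the initial time, and $(v,c)=(V^+,0)$ near the final time;

(ii) $c$ is a control, $v-V\in S^1$, and $\cR(v,c)\in S^{-K}$;

(iii) $v$ is supported within vertical distance $O(\ell)$ of $\operatorname{supp}V$.
\end{definition}

Each iteration step above enlarges the vertical support by $O(\ell)$. Indeed, $\cI$ is always multiplied by a derivative of $v$ or $V$, the displacement in \eqref{FK} is bounded, and $\Gamma$ is supported in $[-\ell,\ell]$. So (iii) will hold automatically.

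\begin{proposition}\label{realize}
Let $V$ be tame, $\cM$ a word, and $K>0$. Then $V$ is joined to a tame sequence $V^+\simeq\cM V$ by a fixed finite number of paths of accuracy $K$.
\end{proposition}

\begin{proof}
It suffices to treat one exchange or one echo. We alternate pulses and free evolutions. Each piece starts from the value of the preceding one, and is joined to it by Lemma \ref{glue} on an overlap of length $T_0$. This is possible because a pulse vanishes on $[0,T_0]$ and on $[2T_0,3T_0]$. For the first pulse, all iterates equal $V$ on $[0,T_0]$.

The last free evolution is ended as follows. Let $T_2=(\log R)^2$. On $[T_2,T_2+1]$ the weight $\omega$ is smaller than every power of $1/R$. So $v_x$, and by \eqref{phi}--\eqref{theta} also $v_t$, belong there to every $S^a$. The same is then true of $v-V^+$, where $V^+=\langle v(T_2)\rangle$, and we cut off this difference in time. Since $\mathcal T_1$ preserves the mean in $x$, Lemma \ref{free} gives
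\begin{equation}\label{mean}
V^+=\langle v\rangle\big|_{\text{start of the last free evolution}}\quad\text{modulo }S^{-5}.
\end{equation}

For an exchange, take an allowed $P\in[1,2]$ and the pulse with data $(s,1)$. By Lemma \ref{pulse} it produces $\mathcal X_{n,s}V$ modulo $S^{-8}$. We conclude by a free evolution about $\mathcal X_{n,s}V$.

For an echo, choose $t_i\to t_e$ such that $t_i$ times the period of $X$ is allowed. Put $\chi_1(x)=X(x/t_i)$ and $\chi_2(x)=X(x/t_i-\xi_0)$. The pulse $(s_1,\chi_1)$ produces
\[
V_1+\beta\tilde\chi_1(x)\Theta(z)\,n^\perp\quad\text{modulo }S^{-8},\qquad V_1=\Phi\,n+(1+\bar b\Delta_{s_1})V^\perp\,n^\perp .
\]
The sequence $V_1$ is tame. After a free evolution about $V_1$ for the time $t_i$,
\[
v^n-\Phi\in S^{-7},\qquad v^\perp-V_1^\perp-\beta\,\Theta(z)\,(G_{t_i}*\tilde\chi_1)(x-t_i\Phi(z))\in S^{-6}.
\]
Also $v_x\in S^1$ at this time, because $\omega(t_i)\lesssim1$. So Lemma \ref{pulse} applies to the pulse $(s_2,\chi_2)$. After it, $v^n=(\mathcal EV)^n$ modulo $S^{-7}$, and $v^\perp-(\mathcal EV)^\perp\in S^1$. We conclude by a free evolution about $\mathcal EV$.

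Since $\chi_1$ and $\chi_2$ have mean zero, \eqref{mean} shows that, modulo $S^{-5}$, $V^+$ is given by \eqref{echo} with $\Psi(\xi)$ replaced by
\[
\big\langle\tilde\chi_2\,(G_{t_i}*\tilde\chi_1)(\cdot-t_i\xi)\big\rangle=\big(G_{(t_i+2T_1)/t_i^2}*\cA_X\big)(\xi-\xi_0).
\]
This function converges to $\Psi$ uniformly with all derivatives. As $\|\Theta\|_{W^{j,1}}\lesssim\Lambda$, it follows that $V^+\simeq\mathcal EV$.
\end{proof}

To repeat the construction infinitely often, we must recover the derivatives that it loses.

\begin{proposition}\label{smooth}
Given $K$ and $r$, there is $j$ with the following property. Suppose that a sequence $W\in C_c^\infty$ satisfies
\[
\|W\|_{L^\infty}\le3,\qquad\|W'\|_{L^1}\le\Lambda,\qquad\|W'\|_{W^{j,1}}\le R .
\]
Then there is a path of accuracy $K$ from $W$ to a tame sequence $V$, except that the bounds on $v-W$ and $\cR$ in Definition \ref{path}(ii) are asserted only for $|\gamma|\le r+3$. Moreover $\|V-\widetilde W\|_{L^\infty}\to0$, where each Cartesian component of $\widetilde W$ is the convolution of that of $W$ with a probability measure on $[-s_*,s_*]$.
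\end{proposition}

\begin{proof}
Take $n=(1,0)$, and choose $k$ such that $2\pi/k$ is allowed. Put
\[
\tau=k^2(t-T_0),\qquad y=kx,\qquad c=k^2\varphi_*(\tau)\sin y .
\]
Form the iterates of Lemma \ref{short} with $v_\ini=W$. Their number depends only on $K$, and each bound in that proof uses only finitely many derivatives of $W$. So, if $j$ is large, its conclusions hold for $|\gamma|\le r+3$.

In the variables $(\tau,y,z)$, the linear operator of the iteration is $k^2\mathcal P$ in each component, with $\mathcal P$ as in Lemma \ref{hypo}. For $\tau\ge1$, $v_0$ solves the heat equation in $y$. Its mean $\widetilde W$ has the stated form by \eqref{FK}. The same formula gives $|v_0|\lesssim1$ and $\|\partial_zv_0(\tau,y,\cdot)\|_{L^1}\lesssim\Lambda$. Apply Lemma \ref{hypo} to $v_0$. Apply it also to $\partial_zv_0$, and integrate in $z_0$. At $\tau=\frac12$ this yields, for every $m$,
\[
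\|\partial_z^mv_0\|_{L^\infty}\lesssim1,\qquad\|\partial_z^{m+1}v_0\|\lesssim\Lambda .
\]
These bounds persist by \eqref{FK}. Hence $\widetilde W$ is tame.

Define $\widetilde S^a$ as $S^a$, but with the derivatives $(\partial_\tau,\partial_y,\partial_z)$, and on each compact subinterval of $0<\tau<1$. By Lemma \ref{hypo} integrated in $z_0$, the conditions $\sup_\tau\|F\|\lesssim R^a$ and $\mathcal PF\in\widetilde S^a$ imply $F\in\widetilde S^a$. Since $\|v_0-\widetilde W\|\lesssim R$ and $\mathcal P(v_0-\widetilde W)=-\varphi_*\sin y\,\widetilde W'$, we obtain $v_0-\widetilde W\in\widetilde S^1$. The proof of \eqref{Nest} works in $\widetilde S^a$ with $k$ in place of $\rho$. So $k^{-2}\cN(v_0)\in\widetilde S^{-48}$, and $k^{-2}\cN$ gains $R^{-49}$ on differences. By induction, $v_{l+1}-v_l\in\widetilde S^{-8-9l}$.

As $k\le\rho$, the bounds on the iterates in Lemma \ref{short} now hold at $\tau=\frac12$ for derivatives of all orders, with $\widetilde W$ in place of $V$. The proof of that lemma propagates them up to $t=3T_0$. The decay of the heat equation gives $v_0(2T_0)-\widetilde W\in S^{-8}$. We finish by a free evolution about $\widetilde W$, as in Proposition \ref{realize}.
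\end{proof}

\section{Proof of Theorem \ref{thm1}}
For $r\ge1$ put $N_r=142r(r+4)$ and $K_r=rN_r+5$. Let $j_r$ be given by Proposition \ref{smooth} for $N_r$, $K_r$ and $r$; we take it nondecreasing in $r$. Bold letters denote flows in the original variables.

\begin{definition}\label{adm}
A shear flow $\mathbf V(z)=UW((z-z_0)/h)$, with $W\in C_c^\infty(\RR;\RR^2)$, is $r$-admissible with parameters $(U,h,\Lambda)$ if $U,\Lambda\ge1$ and
\begin{gather}
\|W\|_{L^\infty}\le3,\quad\sup_{[-1,2]}|W'|\le4,\quad|W(1)-W(0)|\ge\tfrac12\beta^2,\quad\|W'\|_{L^1}\le\Lambda,\label{A1}\\
\|W'\|_{W^{j_r,1}}\le U\Lambda,\label{A2}\\
(U\Lambda)^{N_r}\le1/h\le\exp(U^{1/4}).\label{A3}
\end{gather}
\end{definition}

\begin{proposition}\label{cycle}
For each $r$ there is $U_r^*$ with the following property. Let $\varepsilon\in[0,1]$. Let $\mathbf V$ be $r$-admissible and supported in $[-\frac14,\frac14]$, with $U\ge U_r^*$. Then \eqref{NS} has a smooth solution $(\mathbf v,\mathbf w,\mathbf p)$ with a smooth force $(f,g)$ on $[0,1/U]$, satisfying Theorem \ref{thm1}(iii), such that:

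(i) the solution equals $(\mathbf V,0,0)$ near $t=0$ and a shear flow $(\mathbf V^+,0,0)$ near $t=1/U$, and the force vanishes near both ends;

(ii) $\|(f,g)\|_{C^r}\le1/U$, $\sup_t\|\nabla_H^j(\mathbf v-\mathbf V)\|_r\le1/U$ for $j\le r$, and $\operatorname{supp}\mathbf V^+$ lies within distance $1/U$ of $\operatorname{supp}\mathbf V$;

(iii) $\mathbf V^+$ is $r$-admissible, it satisfies \eqref{A2} with $j_{r+1}$, and its parameters obey
\[
U^+\ge2U,\qquad h^+(U^+\Lambda^+)^{N_{r+1}}\le\tfrac12\,h\,(U\Lambda)^{N_{r+1}} .
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $U\to\infty$. It satisfies \eqref{seq} with $N=N_r$. We show that the conclusion holds along a subsequence, which is a contradiction. All paths below have accuracy $K_r$. We pass to subsequences and translate in $z$ without changing notation.

\emph{Step 1: smoothing.} Proposition \ref{smooth} joins $W$ to a tame sequence $V$. By \eqref{A1} and $s_*=\beta^2/100$, we have $\|V\|_{L^\infty}\le5$ and $|V(1)-V(0)|\ge\beta^2/4$. So $V$ converges locally to a non-constant element of $C_b^\infty$.

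\emph{Step 2: amplification.} Apply Lemma \ref{amp} to this limit. It gives a word $\cM_1$ with $\liminf\|\cM_1V\|_{L^\infty}\ge10$. Proposition \ref{realize} joins $V$ to a tame $V_1\simeq\cM_1V$. We may assume that $\|V_1\|_{L^\infty}\to A\in[10,\infty)$ and, after translation, that $|V_1(0)|\to A$. We may also assume that the translated $V$ converges locally to some $F$, with $|F|\le5$. Then $V_1\to\cM_1F$ locally. By \eqref{average}, the long averages of $\cM_1F$ have modulus at most $5+o(1)$. Its range therefore has diameter at least $A-5\ge A/2$.

\emph{Step 3: thinning.} Let $C_1$ be given by Lemma \ref{thin} for $V_1$. Fix $s$ so small that the lemma applies and
\[
s\big(A(C_1+1)\big)^{N_{r+1}}\le\tfrac12 .
\]
Let $\cM_2$ and $z_i$ be the resulting word and points, and join $V_1$ to a tame $V_2\simeq\cM_2V_1$. Put
\[
W^+(z)=A^{-1}V_2(z_i+sz),\qquad U^+=AU,\qquad h^+=sh,\qquad\Lambda^+=(C_1+1)\Lambda .
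\]
Then \eqref{A1} holds for large indices. By tameness $\|(W^+)'\|_{W^{j,1}}\lesssim\Lambda$ for every $j$. As $U\to\infty$, this gives \eqref{A2} with $j_{r+1}$. The choice of $s$ gives the inequalities in (iii) and the first one in \eqref{A3}. The second one holds because $U^{1/4}+\log(1/s)\le(AU)^{1/4}$ for large $U$.

\emph{Step 4: return to the original variables.} We have used a fixed finite number of paths. Each gives a flow on $M\times\RR$ with the force \eqref{forces}. By \eqref{A3}, its duration is $O(U^{-2}(\log R)^2)=O(U^{-3/2})$. The supports of $\mathbf v$ and $\mathbf p$ stay within $O(h\ell)=O(\rho^{-2})$ of $\operatorname{supp}\mathbf V$.

Put $Q=R^{142}$. Then $Q\ge U^2\rho^2$ and $h=Q^{-r(r+4)}$. In the original variables, a time or horizontal derivative costs at most a factor $Q$, and a vertical one costs $1/h\ge Q$. Hence
\[
\|f\|_{C^r}\lesssim U^3R^{-K_r}h^{-r}\le U^{-2}.
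\]
We have $|\partial^\gamma w|\lesssim\rho^2$ for $|\gamma|\le r+2$, and $|\partial^\gamma\cD w|\lesssim\rho^4$ for $|\gamma|\le r$. In $g$ we put the vertical derivatives on $\varrho$, where each costs $(h\ell)^{-1}\le Q$. So $\|g\|_{C^r}\lesssim hQ^{r+2}\le U^{-2}$. Interpolating between $L^1$ and $L^\infty$ in $z$, we also get
\[
\|\nabla_H^j(\mathbf v-\mathbf V)\|_r\lesssim URQ^rh^{1/r}\le U^{-2},\qquad j\le r .
\]

It remains to satisfy the boundary conditions. For $\pm z\ge\frac13$ we have $\mathbf v=0$, $\mathbf p=0$ and $\mathbf w=\mathbf w_\pm(t,n\cdot x_H)$. The functions $\mathbf w_\pm$ have horizontal mean zero, and $\|\mathbf w_\pm\|_{C^{r+2}}\lesssim hQ^{r+3}\le U^{-2}$. Let $\mathbf a_\pm$ be their mean zero primitives in the variable $n\cdot x_H$. Fix $\vartheta\in C_c^\infty(-\frac34,\frac34)$, equal to $1$ on $[-\frac12,\frac12]$. For $\pm z\ge\frac13$, replace the flow by
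\[
\mathbf v=-\vartheta'(z)\,\mathbf a_\pm n,\qquad\mathbf w=\vartheta(z)\,\mathbf w_\pm,\qquad\mathbf p=0 .
\]
This flow is divergence free. In this region, define $f$ by the first equation of \eqref{NS}, and $g$ as the expression in parentheses in the second. Nothing changes for $|z|\le\frac12$, and the new velocity and force are $O(U^{-2})$ in $C^r$ for $|z|\ge\frac13$.

Concatenate these flows, and keep the last shear flow until the time $1/U$. Then (i) and (ii) hold for large indices. Finally, $\mathbf p\equiv0$ when $\varepsilon=0$, by \eqref{residual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $W_0\in C_c^\infty$ with $|W_0|\le3$ and $W_0(z)=(z,0)$ on $[-1,2]$. Put
\[
\Lambda_0=\|W_0'\|_{L^1},\qquad h_0=(U_0\Lambda_0)^{-N_{r_0}},\qquad V_0(z)=U_0W_0(z/h_0).
\]
Choose $U_0\ge\max\{U_{r_0}^*,16,2/T,1/\eta\}$ so large that $V_0$ is $r_0$-admissible and supported in $[-\frac18,\frac18]$. This choice does not depend on $\varepsilon$.

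Starting from $\mathbf V_0=V_0$ and $r=r_0$, apply Proposition \ref{cycle} repeatedly. We obtain shear flows $\mathbf V_m$ with parameters $(U_m,h_m,\Lambda_m)$, where $U_m\ge2^mU_0$. Their supports stay in $[-\frac14,\frac14]$, since $\sum1/U_m\le\frac18$. After each application, increase $r$ by one if the new flow is $(r+1)$-admissible and its parameter $U$ is at least $U_{r+1}^*$. By part (iii) of the proposition, this happens after finitely many applications at each level. So the value $r_m$ used in the $m$th application tends to infinity.

Let $t_m=(1-2^{-m})T$, so that $1/U_m\le t_{m+1}-t_m$. Place the $m$th solution on $[t_m,t_m+1/U_m]$, and continue it by the steady flow $\mathbf V_{m+1}$ up to $t_{m+1}$. This defines a smooth solution on $[0,T)$. On $[t_m,t_{m+1}]$ we have $\|(f,g)\|_{C^{r_m}}\le1/U_m\le\eta$. Thus every derivative of the force tends to zero uniformly as $t\to T$, and its extension by zero is smooth.

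By \eqref{A1} and the Cauchy--Schwarz inequality,
\[
\|v(t_m)\|_\infty\ge\tfrac14\beta^2U_m,\qquad\|\partial_zv(t_m)\|_2^2\ge\tfrac14L_1L_2\,\beta^4U_m^2h_m^{-1},
\]
which proves (i). For (ii), we sum the bounds in Proposition \ref{cycle}(ii) over the indices $m$ with $r_m\ge\max\{j,q\}$. Property (iii) holds at every stage.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $T'<T$ and put $\tilde u=(\tilde v,\tilde w)=(v_\varepsilon-v,w_\varepsilon-w)$. Since $u$ is smooth on $[0,T']$, it can be used as a test function for $u_\varepsilon$. Combining this with the energy inequality and \eqref{coercive}, as in \cite[Section 4]{LTY}, gives for a.e.\ $t$
\begin{align*}
&\tfrac12\big(\|\tilde v\|_2^2+\varepsilon^2\|\tilde w\|_2^2\big)(t)+\min\{1,\kappa\}\int_0^t\|\nabla_H\tilde v\|_2^2\\
&\qquad\le\int_0^t\!\!\int_\Omega\Big[\big(\nu\partial_z^2v-(\tilde u\cdot\nabla)v\big)\cdot\tilde v-\varepsilon^2\big(\tilde u\cdot\nabla w+F\big)\tilde w\Big].
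\end{align*}
Here $F=\partial_tw+u\cdot\nabla w-\mu\Delta_Hw-\nu\partial_z^2w$ is bounded. Incompressibility gives $\|\tilde w\|_2\le C\|\nabla_H\tilde v\|_2$. By the Young and Gronwall inequalities, $\|\tilde v\|_{L^\infty(0,T';L^2)}\le C(\varepsilon^{\alpha-2}+\varepsilon^2)$. The two norms in the statement are lower semicontinuous under this convergence on $(0,T')$. Letting $T'\to T$ and using Theorem \ref{thm1}(i) completes the proof.
\end{proof}

For two smooth solutions of the same system, with any $\varepsilon,\mu,\nu\ge0$, the same inequality holds without the terms $\nu\partial_z^2v$ and $F$. This proves the uniqueness mentioned after Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm3}]
The energy estimate bounds $v$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Let a bar denote the vertical average, and let $p$ have mean zero. Then $-\Delta_Hp=\nabla_H\cdot(\nabla_H\cdot\overline{v\otimes v}-\bar f)$. Put $m=(\overline{|v|^2})^{1/2}$. The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities on $M$ give
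\[
\|p\|_4\le C\big(1+\|m\|_{L^8(M)}^2\big)\le C\big(1+\|v\|_4\|v\|_{H^1}\big).
\]
Since $(\nabla_H\cdot v)\,\nabla_H\cdot(|v|^2v)\ge-|v|^2\big|\nabla_H|v|\big|^2$, we have
\begin{align*}
-\int_\Omega\cL_\kappa v\cdot|v|^2v&\ge\int_\Omega|v|^2\Big(|\nabla_Hv|^2+(3-\kappa)\big|\nabla_H|v|\big|^2\Big)\\
&\ge\min\{1,4-\kappa\}\,\big\||v|\nabla_Hv\big\|_2^2 .
\end{align*}
Test \eqref{PE} with $|v|^2v$. The pressure term is at most $C\|p\|_4\|v\|_4\||v|\nabla_Hv\|_2$, so
\[
\frac d{dt}\|v\|_4^4\le C\big(1+\|v\|_{H^1}^2\big)\big(1+\|v\|_4^4\big).
\]
Thus $v$ is bounded in $L^4$.

Next, test the equation for $v_z$ with $v_z$. After a horizontal integration by parts, the nonlinear terms are at most
\[
C\int_\Omega|v||v_z||\nabla_Hv_z|\le C\|v\|_4\|v_z\|_2^{1/4}\|v_z\|_{H^1}^{7/4}.
\]
As $\nu>0$, this bounds $v_z$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

Finally, test \eqref{PE} with $-\Delta_Hv$. Using $|w|\le\int_{-1}^1|\nabla_H\cdot v|\,dz$ and the Ladyzhenskaya inequalities on $\Omega$ and on $M$, we bound the nonlinear terms by
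\[
C\|v\|_4\|\nabla_Hv\|_2^{1/4}\|\nabla_Hv\|_{H^1}^{7/4}+C\|v_z\|_2^{1/2}\|v_z\|_{H^1}^{1/2}\|\nabla_Hv\|_2^{1/2}\|\Delta_Hv\|_2^{3/2}.
\]
The Young and Gronwall inequalities bound $\nabla_Hv$ in $L^\infty(0,T;L^2)$.
\end{proof}

\end{document}
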